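# Disorder-induced coexistence of superconducting and insulating orders: uniqueness and stability against inhomogeneous states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in a nested two-band metal with impurities, the mean-field free energy of competing superconducting and electron-hole orders is strictly convex in the squared order parameters. The transitions are therefore continuous at all temperatures and couplings. With Gaussian disorder no spatial texture lies below the uniform state. In Wegner's model with many orbitals, both amplitudes stay nearly uniform even when they can adapt to the actual random potential. Impurities of finite strength make the coexistence region parametrically wider.

## I. Introduction

A nested Fermi surface can be gapped either by Cooper pairs or by electron-hole pairs, and nonmagnetic impurities break only the latter. Disorder can therefore shift the balance between a density wave and superconductivity (SC), as seen in irradiated dichalcogenides [1].

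Mostovoy, Marchetti, Simons and Littlewood [2] showed that disorder can also make the two orders coexist. They considered SC and an excitonic insulator (EI), which exclude each other in the clean system, and found a thin mixed phase in the self-consistent Born approximation (SCBA). They obtained its boundaries from the instabilities of the pure phases. The absence of a first-order transition was supported by a weak-disorder expansion and by plots at selected couplings, and homogeneity by an Imry–Ma estimate.

Related models were later developed for the iron pnictides. Vavilov and Chubukov [3] and Fernandes, Vavilov and Chubukov [4] computed phase diagrams of $s^\pm$ SC and a spin density wave (SDW) with intraband and interband scattering. Hoyer, Syzranov and Schmalian [5] determined the order of the transitions near the multicritical point from the quartic Ginzburg–Landau coefficients. Dzero and Levchenko included spatial fluctuations of the pairing [6] and impurity bands [7]. Inhomogeneous solutions of related lattice models were studied numerically in Refs. [8,9]. To our knowledge, no earlier work excludes first-order transitions throughout the phase diagram, or compares the mixed state with all inhomogeneous states.

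Here we do both, for a class of models containing that of Ref. [2] and the perfectly nested pnictide model. We also go beyond Born scattering. The width of the mixed phase, which is quadratic in the difference of the inverse couplings in Ref. [2], then becomes linear.

Several tools are borrowed. Convexity in the square of an amplitude is familiar from Ref. [10], and Rens [11] recently used it for a single order parameter in Eliashberg theory. Conditions for translation invariance of clean BCS minimizers are discussed in Ref. [12]. We also use a duality for random determinants [13] and a resolvent estimate from free probability [14].

Section II defines the model and Sec. III proves convexity. Section IV derives the phase diagram, Sec. V treats inhomogeneous states, and Sec. VI concludes. Two lemmas are proved in the appendices.

## II. The model

Let $\Lambda$ be a periodic hypercubic lattice of even side, in any dimension, with nearest-neighbor hopping matrix $K$. Odd functions of $K$ have zero diagonal, and even functions have constant diagonal. Following Wegner [15], we place $N$ orbitals on each site. The SCBA becomes exact as $N\to\infty$.

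As in Ref. [2], Pauli matrices $\tau_a$ and $\sigma_b$ act in Nambu and band space. We call the products $\tau_a\sigma_b$ ($a,b=0,\dots,3$) *strings*. The Bogoliubov–de Gennes Hamiltonian is

$$H=K\gamma_0+m+\sum_k\sqrt{s_k}\,A_kU_k,\qquad \gamma_0=\tau_3\sigma_3 .\tag{1}$$

The $A_k$ are distinct strings, one for each scattering channel. Each $U_k$ is diagonal in the site index $r$. Its blocks $U_{kr}$ are independent $N\times N$ matrices from the Gaussian orthogonal ensemble, normalized by $\mathbb E\,U_{kr}^2=1$.

Any two strings commute or anticommute, so we can define $w_P$ by

$$\sum_k s_kA_kPA_k=-w_PP,\qquad |w_P|\le w\equiv\sum_ks_k .\tag{2}$$

The order parameters form a *texture* $m_r=\sum_P\mu_{rP}P$, with arbitrary real coefficients $\mu_{rP}$ and $P\in\mathcal P_1\cup\mathcal P_2$. The disjoint sets $\mathcal P_1$ and $\mathcal P_2$ describe the SC and insulating orders. We assume that:

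- $w_P$ has a common value $w_i$ on $\mathcal P_i$;
- there are $\gamma_i\in\mathcal P_i$ such that $\gamma_0,\gamma_1,\gamma_2$ anticommute.

The squared local amplitudes are

$$x_r=\sum_{P\in\mathcal P_1}\mu_{rP}^2,\qquad y_r=\sum_{P\in\mathcal P_2}\mu_{rP}^2 .$$

**Model A** is the lattice version of Ref. [2]. It has one channel, $A=\tau_3$, with $\gamma_1=\tau_1$, $\gamma_2=\tau_3\sigma_1$ and

$$\mathcal P_1=\{\tau_1,\tau_2,\tau_1\sigma_3,\tau_2\sigma_3\},\qquad \mathcal P_2=\{\sigma_1,\sigma_2,\tau_3\sigma_1,\tau_3\sigma_2\}.$$

The two SC gaps and the two spin components of the EI gap are thus independent complex fields. Here $w_1=w$ and $w_2=-w$.

**Model B** describes $s^\pm$ SC and a collinear SDW, as in Ref. [3]. The channels are $\tau_3$ (intraband, variance $s_0$) and $\tau_3\sigma_1$ (interband, variance $s_\pi$). We take $\mathcal P_1=\{\tau_1\sigma_3,\tau_2\sigma_3\}$ and $\mathcal P_2=\{\sigma_1\}$. Here $w_1=s_0-s_\pi$ and $w_2=-s_0-s_\pi$.

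Write $\langle\cdot\rangle$ for the average over sites, and set

$$\mathcal S h=2T\sum_{\omega_n>0}h(\omega_n),\qquad \omega_n=(2n+1)\pi T .$$

At $T=0$, $\mathcal Sh=\pi^{-1}\int_0^\infty h\,d\omega$. For a given realization of the disorder, the mean-field free energy per site, orbital and band is

$$F_N[m]=\Big\langle\frac{x_r}{g_1}+\frac{y_r}{g_2}\Big\rangle-\mathcal SL_\omega,\qquad 
L_\omega=\frac{\operatorname{tr}\ln(1+H^2/\omega^2)}{4N|\Lambda|},\tag{3}$$

with couplings $g_1,g_2>0$. As in Ref. [2], Hartree shifts are omitted.

## III. Order parameters and self-consistency equations

For an arbitrary texture, the SCBA Green function solves

$$G^{-1}=i\omega-K\gamma_0-m-\Sigma,\qquad \Sigma_r=\sum_ks_kA_kG_{rr}A_k .\tag{4}$$

For $\omega>0$ there is exactly one solution with $\operatorname{Im}G<0$ [16]. The SCBA free energy $F_B[m]$ is Eq. (3) with $L_\omega$ replaced by

$$L^B_\omega[m]=\int_\omega^\infty\Big[\frac2{\omega'}+\frac{2\operatorname{Im}\operatorname{tr}G(i\omega')}{4|\Lambda|}\Big]d\omega' .\tag{5}$$

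Appendix A shows that $F_B$ is the limit of $F_N$ as $N\to\infty$.

Consider a uniform state $m=\Delta_1\gamma_1+\Delta_2\gamma_2$. Put $x=\Delta_1^2$ and $y=\Delta_2^2$, and call its free energy $f(x,y)$. With $\nu(\xi)$ the density of states of $K$, define

$$D(R)=\int\frac{\nu(\xi)\,d\xi}{\xi^2+R^2},\qquad \ell(R)=\int\nu(\xi)\ln(\xi^2+R^2)\,d\xi .$$

Equation (4) is solved by the clean Green function with

$$\tilde\omega=\frac{\omega}{1-wD},\qquad\tilde\Delta_i=\frac{\Delta_i}{1-w_iD},$$

provided $wD(R)<1$ and

$$R^2=\sum_{i=0}^2\frac{X_i}{(1-w_iD)^2},\qquad (X_0,X_1,X_2)=(\omega^2,x,y),\quad w_0=w.\tag{6}$$

The condition $wD<1$ defines an interval $R>R_0$. Since $|(RD)'|\le D$, each function $R(1-w_iD)$ has derivative at least $1-|w_i|D>0$ on this interval. The one with $i=0$ vanishes as $R\downarrow R_0$.

It follows that $\sum_iX_i/[R(1-w_iD)]^2$ decreases strictly from $\infty$ to $0$. Equation (6) therefore has a unique root $R_\omega$. This root satisfies $R_\omega\ge\omega$ and increases strictly with $\omega$.

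Now define

$$\Phi(R)=\ell(R)-R^2D+\sum_{i=0}^2\frac{X_iD}{1-w_iD}.$$

Using $\ell'=2RD$, we find

$$\Phi'(R)=D'(R)\Big[\sum_i\frac{X_i}{(1-w_iD)^2}-R^2\Big].$$

Since $D'<0$, the root $R_\omega$ is the unique minimum of $\Phi$. Moreover,

$$L^B_\omega(x,y)=\min_{R>R_0}\Phi(R)-\ln\omega^2 ,\tag{7}$$

because both sides have $\omega$-derivative $2\tilde\omega D-2/\omega$ and vanish as $\omega\to\infty$. The gap equations follow from

$$\partial_xf=\frac1{g_1}-\mathcal S\frac{D}{1-w_1D},\qquad\partial_yf=\frac1{g_2}-\mathcal S\frac{D}{1-w_2D},\tag{8}$$

with $D=D(R_\omega)$.

**Theorem 1.** *If $w_1\ne w_2$, then $f$ is strictly convex on $x,y\ge0$, for all $T\ge0$ and all $g_1,g_2$. It has exactly one local minimum $(x_*,y_*)$, which is global and depends continuously on temperature, couplings and disorder. If $w_1=w_2$ and $g_1\neq g_2$, the two orders do not coexist in the minimum.*

*Proof.* By Eq. (7), $L^B_\omega$ is a minimum of affine functions of $(x,y)$. It is therefore concave, and $f$ is convex.

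Suppose $f$ is affine on a segment with direction $(\delta x,\delta y)$. Then every $L^B_\omega$ is affine on it. The affine majorant that touches $L^B_\omega$ at an interior point must then coincide with it on the whole segment. Hence $R_\omega$ is constant on the segment, and Eq. (6) gives

$$\delta x+q_\omega\,\delta y=0,\qquad q_\omega=\Big(\frac{1-w_1D(R_\omega)}{1-w_2D(R_\omega)}\Big)^2 .\tag{9}$$

For $w_1\ne w_2$, $q_\omega$ is strictly monotone in $\omega$. Two different frequencies then force $\delta x=\delta y=0$.

By Eq. (A1), $\mathcal SL^B_\omega$ grows at most as $\sqrt{x+y}$. A minimum therefore exists, and it stays bounded when the parameters vary in a compact set. A unique, bounded minimizer of a jointly continuous function is continuous in the parameters.

If $w_1=w_2$, then $L^B_\omega$ depends only on $x+y$. The order with the smaller coupling then vanishes in the minimum. ∎

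In Model A the hypothesis holds for any nonzero disorder. In Model B it holds for any nonzero intraband scattering. Neither model then has first-order transitions or metastable uniform states. A path from one pure phase to the other must cross the mixed phase or the normal phase.

The convexity argument uses only $\ell'=2RD$, $D'<0$, $D(\infty)=0$, $|(RD)'|\le D$, and two distinct frequencies. It therefore also covers the weak-coupling limit, where $D=\pi\nu_F/R$ and the frequency sum is cut off. For Model A with $w=\Gamma/2\pi\nu_F$, Eqs. (6) and (8) are then the equations of Ref. [2].

## IV. Phase diagram

### A. Coexistence on the lattice

**Corollary.** *Consider Model A on the infinite lattice, with any $g_2>g_1$. There is $T_0>0$ such that, for each $0\le T<T_0$, both $x_*$ and $y_*$ are positive on an open interval of $w$ inside $(0,g_2^2/4)$.*

*Proof.* We first exclude the normal state. At $x=y=0$ we have $R(1-wD)=\omega$. Since $D\le R^{-2}$, this gives $R\le\omega+\sqrt w$.

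The density of states is bounded below near $\xi=0$, so $RD$ is bounded below for bounded $R$. Thus $D/(1-wD)=RD/\omega$ produces a logarithmic divergence in Eq. (8) as $T\to0$, uniformly for $w\le g_2^2/4$. Below some $T_0$ the origin is never the minimum in this range.

At $w=0$ the minimum is unique and has $x_*=0$. At $w=g_2^2/4$, the bound $D<\omega^{-2}$ gives

$$\mathcal S\frac D{1+wD}<\mathcal S\frac1{\omega^2+w}\le\frac1{2\sqrt w}=\frac1{g_2},$$

so $y_*=0$. The minimum thus moves continuously from one axis to the other and avoids the origin. It must enter the open quadrant. ∎

The finite-volume $f$ converges to its infinite-volume limit, and so does its minimizer. The corollary therefore applies to all sufficiently large lattices.

### B. Weak coupling and impurities of arbitrary strength

We now take the continuum model of Ref. [2], with $\lambda_i=g_i\nu_F$. The sum $\mathcal S$ is cut off at $\Omega_0$ and is assumed to contain at least two frequencies.

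We replace the Gaussian disorder by point impurities of density $n_{\rm imp}$, treated in the self-consistent $t$-matrix approximation. Their potentials are $\pm u$ with equal probability, so they do not spoil the nesting. Define

$$v=\pi\nu_Fu=\tan\delta,\qquad\alpha=\sin^22\delta,\qquad\Gamma=\frac{n_{\rm imp}\,\alpha}{2\pi\nu_F}.$$

The Born limit is $\alpha\to0$ at fixed $\Gamma$.

With $h=\xi\sigma_3+\Delta_2\sigma_1+U$, we have

$$(i\omega-H)\tau_3=i(\omega\tau_3+\Delta_1\tau_2)-h .$$

A constant rotation in Nambu space reduces this to $\pm iW-h$, where $W=\sqrt{\omega^2+x}$. This is the content of Anderson's theorem.

Write the local Green function of $h$ as $G=-\pi\nu_F(i\cos\theta+\sigma_1\sin\theta)$. The self-energy is $n_{\rm imp}u^2G/(1-u^2G^2)$. In the sector $\sigma_1=1$, the Dyson equation becomes

$$R=(W+i\Delta_2)e^{-i\theta}+\frac{n_{\rm imp}uv}{e^{2i\theta}+v^2}$$

with real $R$. Its imaginary part gives

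$$\Delta_2=W\tan\theta+\frac{\Gamma\sin\theta}{1-\alpha\sin^2\theta},\qquad0\le\theta<\frac\pi2 .\tag{10}$$

This is the Shiba–Rusinov equation [17,18], in keeping with Zittartz's analogy between the EI and a superconductor with magnetic impurities [19]. A single impurity binds states at energies $\pm\Delta_2\sqrt{1-\alpha}$ in the EI gap.

The gap equations are

$$\lambda_1^{-1}=\pi\mathcal S\,\frac{\cos\theta}{W},\qquad \lambda_2^{-1}=\pi\mathcal S\,\frac{\sin\theta}{\Delta_2}.$$

Together with Eq. (10), and with $p=\sin^2\theta$, they are the stationarity conditions of

$$\frac f{\nu_F}=\frac x{\lambda_1}+\frac y{\lambda_2}+2\pi\mathcal S\min_{0\le p\le1}\Big[-\sqrt{(\omega^2+x)(1-p)}-\sqrt{yp}+V(p)\Big],\tag{11}$$

where $V(p)=-(\Gamma/2\alpha)\ln(1-\alpha p)$.

**Theorem 2.** *Let $\eta=\lambda_1^{-1}-\lambda_2^{-1}>0$ and $0\le\alpha\le1$. Let $T\ge0$ be below the clean SC transition temperature, and let $\Delta_S$ be the pure SC gap.*

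*(a) For $\Gamma>0$, $f$ is strictly convex. There are thresholds $0\le\Gamma_1<\Gamma_2<\infty$ such that the equilibrium state is pure EI for $\Gamma\le\Gamma_1$, mixed for $\Gamma_1<\Gamma<\Gamma_2$, and pure SC for $\Gamma\ge\Gamma_2$.*

*(b) $\Gamma_2$ does not depend on $\alpha$, and $\Gamma_1$ is nonincreasing in $\alpha$.*

*(c) Let $T=0$. If $\alpha=1$, then $\Gamma_1=0$ for every $\eta$. If $\alpha<1$, then to leading order in $\eta$ and $\Delta_S/\Omega_0$,*

$$\Gamma_2\simeq\frac2\pi\eta\Delta_S,\qquad\frac{\Gamma_1}{\Gamma_2}\simeq\sqrt{1-\alpha}=|\cos2\delta| .\tag{12}$$

*Proof.* Geometric means are concave and $V$ is convex. The bracket in Eq. (11) is therefore jointly convex in $(x,y,p)$, and its minimum over $p$ is convex in $(x,y)$.

Suppose $\alpha>0$ and this minimum is affine on a segment. Then each term of the bracket is affine between the two minimizing triples at the ends. Strict convexity of $V$ makes $p$ constant. Since $p<1$, and since $p=0$ only when $y=0$, the square roots then make $x$ and $y$ constant. This proves strict convexity. The case $\alpha=0$ was covered in Sec. III.

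On the axis $y=0$ we have $\theta=0$. The minimum along this axis is at $x=\Delta_S^2>0$, whatever $\Gamma$ and $\alpha$ are. By convexity it is the global minimum exactly when $\partial_yf\ge0$, that is, when

$$\frac1{\lambda_2}\ge\pi\mathcal S\frac1{\sqrt{\omega^2+\Delta_S^2}+\Gamma}.\tag{13}$$

The right side decreases strictly from $1/\lambda_1$ to $0$. Equality defines $\Gamma_2$, independently of $\alpha$.

On the axis $x=0$, let $y_0$ minimize $f(0,y)$. The sum $\mathcal S\sin\theta/\Delta_2$ is nonincreasing in $y$ by convexity, and in $\Gamma$ and $\alpha$ by Eq. (10). Hence $y_0$ is nonincreasing in $\Gamma$ and $\alpha$, and so is $\theta$ evaluated at $(0,y_0)$. The susceptibility

$$\chi=\pi\mathcal S\,\frac{\cos\theta}{\omega}$$

is therefore nondecreasing in both.

We have $x_*=0$ exactly when $\chi\le1/\lambda_1$. This holds at $\Gamma=0$, where $\chi=1/\lambda_2$. The set of $\Gamma$ with $x_*=0$ is thus an interval $[0,\Gamma_1]$, closed by continuity of the minimizer. It is disjoint from $[\Gamma_2,\infty)$, where $x_*=\Delta_S^2$. This proves (a) and (b).

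For $\alpha=1$ and $\Gamma>0$, Eq. (10) gives $\sin\theta/\cos^2\theta\le\Delta_2/\Gamma$. Then $\cos\theta$ is bounded away from zero, so $\chi=\infty$ at $T=0$ and $\Gamma_1=0$.

For $\alpha<1$, expanding Eq. (13) gives $\eta\simeq\pi\Gamma_2/2\Delta_S$. Thus $\Gamma_1<\Gamma_2$ is also small, and the EI gap tends to $\Delta_S$ as $\eta\to0$. Put $\Gamma_\theta=\Gamma/(1-\alpha\sin^2\theta)$, which is at most $\Gamma/(1-\alpha)$. Equation (10) and the EI gap equation give

$$\chi-\frac1{\lambda_2}=\int_0^{\Omega_0}\frac{\Gamma_\theta\sin^2\theta\,d\omega}{\Delta_2(\Delta_2-\Gamma_\theta\sin\theta)}\simeq\int_0^\infty\frac{\Gamma\,d\omega}{\omega^2+(1-\alpha)\Delta_2^2}=\frac{\pi\Gamma}{2\Delta_2\sqrt{1-\alpha}}.$$

Setting this equal to $\eta$ yields Eq. (12). ∎

In the Born limit the leading terms of $\Gamma_1$ and $\Gamma_2$ coincide, which leaves the width of order $\eta^2$ found in Ref. [2]. For any $\alpha>0$ the width is of order $\eta$. At resonance, $\alpha=1$, the zero-temperature mixed phase fills the entire range $0<\Gamma<\Gamma_2$.

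## V. Stability against inhomogeneous states

We return to the lattice model (1) on a finite $\Lambda$, with $w_1\ne w_2$. Define

$$\epsilon=\max(\|K\|,\sqrt w,\pi T,g_1,g_2),\qquad f_*=f(x_*,y_*),$$

$$\mathcal D[m]=\big\langle(x_r-x_*)^2+(y_r-y_*)^2\big\rangle .$$

Below, $c$ and $C$ denote positive numerical constants. They do not depend on the volume, on $N$, or on any other parameter.

**Theorem 3.** *(a) Every texture satisfies $F_B[m]\ge f_*$. If all $|\mu_{rP}|\le\epsilon$, then*

$$F_B[m]\ge f_*+c\,\frac{(w_1-w_2)^2}{\epsilon^7}\,\mathcal D[m].\tag{14}$$

*(b) Let $N\ge2$. For each realization of the disorder, let $m^U$ minimize $F_N$ over all textures. Then*

$$\mathbb E\,\big|F_N[m^U]-f_*\big|\le C\epsilon\,\frac{\ln N}{N^{1/4}},\qquad
\mathbb E\,\mathcal D[m^U]\le\frac{C\epsilon^8}{(w_1-w_2)^2}\,\frac{\ln N}{N^{1/4}} .\tag{15}$$

The proof rests on two lemmas.

**Lemma 1** (Appendix A). *All minimizers of $F_N$, $F_B$ and $f$ have $|\mu_{rP}|\le\epsilon$. The quantity $Z=\sup_{|\mu_{rP}|\le\epsilon}|F_N[m]-F_B[m]|$ satisfies $\mathbb EZ\le C\epsilon N^{-1/4}\ln N$.*

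**Lemma 2** (Appendix B). *Let $\omega>0$, $R>0$ and $b=\|K\|^2+R^2$. Choose real $j_r$ with $|j_r|\le1/2b$ such that $D_r=D(R)+j_r$ satisfies $wD_r<1$. Then every texture obeys*

$$L^B_\omega[m]+\ln\omega^2\le\Big\langle\ell(R)-R^2D_r+b^2j_r^2+\frac{\omega^2D_r}{1-wD_r}+\frac{x_rD_r}{1-w_1D_r}+\frac{y_rD_r}{1-w_2D_r}\Big\rangle .\tag{16}$$

*Proof of Theorem 3.* At each frequency choose $R=R_\omega(x_*,y_*)$. First take $j_r=0$. Summing Eq. (16) over frequencies and using Eqs. (7) and (8) gives

$$F_B[m]\ge f_*+\langle x_r-x_*\rangle\,\partial_xf+\langle y_r-y_*\rangle\,\partial_yf .\tag{17}$$

The derivatives are taken at the minimum. Each of them vanishes if the corresponding order is present, and is nonnegative otherwise. Hence $F_B[m]\ge f_*$.

To obtain Eq. (14), we improve the bound in the frequency windows $I_1=[100\epsilon,102\epsilon]$ and $I_2=[200\epsilon,202\epsilon]$. Each has weight at least $\epsilon/\pi$ in $\mathcal S$, because $\pi T\le\epsilon$. In these windows Eq. (6) gives

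$$wD\le10^{-4},\qquad 0.99\le\omega^2D\le1,\qquad b\le C\epsilon^2 .$$

By Eq. (6), the derivative with respect to $j_r$ of the site-$r$ term in Eq. (16), at $j_r=0$, is

$$\kappa_r(\omega)=\frac{(x_r-x_*)+q_\omega(y_r-y_*)}{(1-w_1D)^2},\qquad|\kappa_r|\le C\epsilon^2 .$$

Its second derivative is at most $2C_1\epsilon^4$ for $|j_r|\le1/2b$, with a numerical constant $C_1$. Enlarging $C_1$ if necessary, the choice $j_r=-\kappa_r/(2C_1\epsilon^4)$ is admissible. It lowers the site term by at least $\kappa_r^2/(4C_1\epsilon^4)$.

For $\omega\in I_1$ and $\omega'\in I_2$, the values of $D$ differ by at least $c/\epsilon^2$. By Eq. (9), $q_\omega$ and $q_{\omega'}$ are both close to $1$ and differ by at least $c|w_1-w_2|/\epsilon^2$. Therefore

$$\kappa_r(\omega)^2+\kappa_r(\omega')^2\ge c\,\frac{(w_1-w_2)^2}{\epsilon^4}\big[(x_r-x_*)^2+(y_r-y_*)^2\big].$$

Summing the gain over both windows and adding it to Eq. (17) proves (a).

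For (b), let $m_*$ be the uniform minimizer. Lemma 1 gives

$$f_*\le F_B[m^U]\le F_N[m^U]+Z\le F_N[m_*]+Z\le f_*+2Z .$$

Taking expectations and using Eq. (14) proves Eq. (15). ∎

In the mixed phase, Markov's inequality turns Eq. (15) into a statement about individual sites. The expected fraction of sites with $x_r<x_*/2$ or $y_r<y_*/2$ is $O(N^{-1/4}\ln N)$, uniformly in large volumes. The two orders are therefore present on the same sites, rather than in separate domains.

## VI. Discussion and Conclusions

Disorder selects coexistence in these models for a structural reason. The electronic free energy at each frequency is convex in $(\Delta_1^2,\Delta_2^2)$. In the clean system it is flat along $\Delta_1^2+\Delta_2^2=\text{const}$, which is the symmetry noted in Ref. [2]. Born disorder that distinguishes the two orders tilts this flat direction by a different amount at each frequency, and the sum is strictly convex.

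This is a global counterpart of the quartic criterion of Ref. [5]. It does not apply to $s^{++}$ SC competing with an SDW, because those two order-parameter matrices commute. That case is indeed first order [5].

Theorem 3 compares the mixed state with stripes, droplets and phase textures of every size, including those pinned by the random potential. Within the Gaussian model at large $N$, it excludes the nanoscale phase separation that Ref. [2] considered possible at strong coupling. It does not conflict with Ref. [6], where the pairing interaction itself varies in space.

Theorem 2 shows that the thinness of the mixed phase is special to Born scatterers. Near $\eta=0$, the ratio of the two critical scattering rates equals the impurity binding level measured from midgap, in units of the insulating gap.

The results have the following limits:

- The interactions are treated in mean-field theory, and the nesting is perfect.
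- Theorem 2 concerns uniform states within the $t$-matrix approximation.
- Theorem 3 controls amplitudes, and makes no claim about long-range phase order.
- The constants in Theorem 3 are crude. It is informative only for large $N$ and does not settle the single-orbital problem.

## Appendix A: Finite number of orbitals

We use the following result of Bandeira, Boedihardjo and van Handel (Ref. [14], Theorem 2.8). Let $X=M_0+\sum_a\zeta_aM_a$, with Hermitian $M_a$ and independent standard Gaussians $\zeta_a$. Put

$$\sigma_X^2=\Big\|\sum_{a\ge1}M_a^2\Big\|,\qquad v_X^2=\sup_{\|M\|_{\rm HS}\le1}\sum_{a\ge1}|\operatorname{tr}M_aM|^2 .$$

Then, in any matrix dimension,

$$\big\|\mathbb E(i\omega-X)^{-1}-G_{\rm free}\big\|\le C\,v_X^2\sigma_X^2/\omega^5 .$$

Here $G_{\rm free}$ is the unique solution with negative imaginary part of $G^{-1}=i\omega-M_0-\sum_{a\ge1}M_aGM_a$.

For $X=H$ we have $\sigma_X^2=w$ and $v_X^2\le8w/N$. The solution of Eq. (4), tensored with the orbital identity, solves the equation for $G_{\rm free}$. All of this remains true if the $U_{kr}$ are drawn from the unitary ensemble with $\mathbb EU_{kr}^2=1$. Integrating over frequency, we obtain for either ensemble and every texture

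$$|\mathbb EL_\omega-L^B_\omega|\le\frac{Cw^2}{N\omega^4},\qquad0\le\mathbb EL_\omega,\,L^B_\omega\le\ln\Big(1+\frac{a^2}{\omega^2}\Big),\tag{A1}$$

where $a^2=(K^2)_{rr}+w+\langle x_r+y_r\rangle$. The second bound is Jensen's inequality and its limit as $N\to\infty$.

For decreasing $h\ge0$ we have $\mathcal Sh\le(2/\pi)\int_0^\infty h\,d\omega$. Use the second bound in Eq. (A1) below $\omega=\epsilon N^{-1/4}$ and the first above it. For $|\mu_{rP}|\le\epsilon$ this gives

$$|\mathbb EF_N[m]-F_B[m]|\le C\epsilon N^{-1/4}\ln N .\tag{A2}$$

Next, the electronic part of $F_N$ is

$$-\mathcal SL_\omega=-\frac{T}{2N|\Lambda|}\operatorname{tr}\ln\cosh\frac H{2T}.$$

Under a change $\delta H$ it varies by at most $\|\delta H\|_1/4N|\Lambda|$, also at $T=0$. This has two consequences.

First, the electronic part is Lipschitz in each $\mu_{rP}$ with constant $1/|\Lambda|$. The same holds for its limit in $F_B$. Comparing with the term $\mu_{rP}^2/g_i|\Lambda|$ shows that every minimizer has $|\mu_{rP}|\le g_i/2$. The same argument applies to uniform states.

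Second, $\|\delta H\|_1\le\sqrt{4N|\Lambda|}\,\|\delta H\|_{\rm HS}$ and $\|\delta H\|_{\rm HS}^2\le8w|\delta\zeta|^2/N$. Thus $F_N[m]$ is a Lipschitz function of the Gaussians, with squared constant at most $2w/(N^2|\Lambda|)$. By Gaussian concentration, it is sub-Gaussian with this variance parameter.

Cover the cube $|\mu_{rP}|\le\epsilon$ by a grid of spacing $2\epsilon/N$. It has $n\le(N+1)^{16|\Lambda|}$ points. On this grid,

$$\mathbb E\max|F_N-\mathbb EF_N|\le\Big[\frac{4w\ln2n}{N^2|\Lambda|}\Big]^{1/2}\le\frac{C\epsilon\sqrt{\ln N}}N .$$

Moving to the nearest grid point changes $F_N-F_B$ by at most $C\epsilon/N$. Together with Eq. (A2), this proves Lemma 1.

## Appendix B: Bound for an arbitrary texture

By Eq. (A1), we may compute $L^B_\omega$ as the $N\to\infty$ limit of $\mathbb EL_\omega$ in the unitary ensemble, at fixed volume.

Introduce Pauli matrices $\rho_a$ in a further two-dimensional space, so that

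$$\det(H^2+\omega^2)=\det(H-i\omega\rho_3).$$

In this appendix $P$ runs over the 64 strings $\rho_a\tau_b\sigma_c$. We define $w_P$ by Eq. (2), so that $w_{\rho_3}=-w$. Set

$$Y(\mu)=K\gamma_0+\sum_{r,P}\mu_{rP}P_r ,$$

where $P_r$ acts on site $r$. The coefficients of interest are those of the texture, together with $\mu_{r\rho_3}=-i\omega$. All others are zero.

**Duality.** Write the determinant as a Grassmann integral, and use $\mathbb EU_{\alpha\beta}U_{\gamma\delta}=\delta_{\alpha\delta}\delta_{\beta\gamma}/N$. Define the $8\times8$ matrix

$$\Xi=\sum_\alpha\psi_\alpha\bar\psi_\alpha=-\frac18\sum_P(\bar\psi P\psi)\,P .$$

At each site, the disorder average produces the exponent

$$-\frac1{2N}\sum_ks_k\operatorname{tr}(A_k\Xi A_k\Xi)=\frac1{16N}\sum_Pw_P(\bar\psi P\psi)^2 .$$

Decoupling these squares and integrating out the fermions gives a duality of the type of Ref. [13]:

$$\mathbb E\det(H^2+\omega^2)=\mathbb E_z\big[\det Y(\mu+z)\big]^N .\tag{B1}$$

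The $z_{rP}$ are independent centered Gaussians with $\mathbb Ez_{rP}^2=w_P/8N$. They are real if $w_P\ge0$ and purely imaginary if $w_P<0$.

**Determinant inequality.** Let $B=K^2+R^2$, $J=\operatorname{diag}(j_r)$ and $Q=B^{-1}+J$. Then $Q>0$ and $Q_{rr}=D_r$. Apply $\ln t\le t-1$ to the eigenvalues of $Q^{1/2}Y^\dagger YQ^{1/2}$. For arbitrary complex $\mu$,

$$\ln|\det Y|^2\le-8\ln\det Q+\operatorname{tr}(QY^\dagger Y)-8|\Lambda| .$$

The terms linear in $\mu$ vanish, because $(QK)_{rr}=(KQ)_{rr}=0$. Hence

$$\operatorname{tr}(QY^\dagger Y)=8\sum_r\Big[1-R^2D+j_r(K^2)_{rr}+D_r\sum_P|\mu_{rP}|^2\Big].$$

Since $\|B^{1/2}JB^{1/2}\|\le1/2$, and $\ln(1+t)\ge t-t^2$ for $t\ge-1/2$, we also have

$$-\ln\det Q\le\sum_r\big[\ell-j_r\big((K^2)_{rr}+R^2\big)+b^2j_r^2\big].$$

Combining these relations gives

$$|\det Y(\mu)|^N\le\exp\Big\{4N\sum_r\Big[\ell-R^2D_r+b^2j_r^2+D_r\sum_P|\mu_{rP}|^2\Big]\Big\}.\tag{B2}$$

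**Gaussian integrals.** The integrand in Eq. (B1) is a polynomial times a Gaussian. We may therefore shift contours before taking absolute values and applying Eq. (B2). The resulting integral factorizes over $r$ and $P$. Each factor converges, because $|w_P|D_r<1$, and equals $(1-|w_P|D_r)^{-1/2}e^{4Ne_{rP}}$. There are three cases.

1. If $\mu_{rP}$ is real and $w_P\ge0$, no shift is needed, and
$$e_{rP}=\frac{D_r\mu_{rP}^2}{1-w_PD_r}.$$

2. If $\mu_{rP}$ is real and $w_P<0$, write $z=it$ and shift $t\to t+i\beta$ with real $\beta$. The modulus of the Gaussian weight gains a factor $e^{4N\beta^2/|w_P|}$, while $|\mu_{rP}+z|^2$ becomes $(\mu_{rP}-\beta)^2+t^2$. The best choice of $\beta$ gives
$$e_{rP}=\min_\beta\Big[D_r(\mu_{rP}-\beta)^2+\frac{\beta^2}{|w_P|}\Big]=\frac{D_r\mu_{rP}^2}{1-w_PD_r}.$$

3. If $P=\rho_3$, both $\mu_{rP}$ and $z$ are imaginary. Without a shift,
$$e_{rP}=\frac{D_r\omega^2}{1-wD_r}.$$

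Finally, Jensen's inequality gives

$$\mathbb EL_\omega+\ln\omega^2\le\frac{\ln\mathbb E\det(H^2+\omega^2)}{4N|\Lambda|}.$$

The prefactors of the Gaussian integrals contribute $O(1/N)$ to the right side. The remaining terms are the right side of Eq. (16). Letting $N\to\infty$ proves Lemma 2.
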